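\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}

\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\bP}{\mathbb P}
\newcommand{\bG}{\mathbb G}
\newcommand{\Db}{\mathrm D^{\mathrm b}}
\newcommand{\Mbar}{\overline M}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Out}{Out}

\begin{document}

\title{Phantoms on threefolds with a dense orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}

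\begin{abstract}
We construct a smooth projective equivariant compactification of $\bG_a^3$ whose derived category contains a phantom, over any algebraically closed field. The same method gives phantoms on the moduli spaces $\Mbar_{0,n}$ for $n\geq157$.
\end{abstract}

\maketitle

\section{Introduction}

A nonzero admissible subcategory of the derived category of a smooth projective variety is called a \emph{phantom} if its Grothendieck group and its Hochschild homology are both zero. Phantoms were discovered on products of surfaces of general type \cite{GO} and on Barlow surfaces \cite{BBKS}. Krah then found one on a rational surface \cite{Kr}, and further rational examples have followed, see \cite{MXY}. In the other direction, del Pezzo surfaces have no phantoms \cite{P}.

Krah's surface is the plane blown up in ten general points, so it has no vector fields, and its product with $\bP^1$ has only one-dimensional orbits. One may ask whether a large group of symmetries rules out phantoms in low dimension. To our knowledge, no threefold with a dense orbit was known to have a phantom. We show that such threefolds exist, and that unipotent symmetry is never a birational obstruction. We work over an algebraically closed field $k$ of any characteristic.

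\begin{thm}[Theorem~\ref{T:main}]\label{T:intro}
Let a connected unipotent group $U$ act on a smooth projective threefold $Y$ with $H^i(Y,\cO_Y)=0$ for $i>0$, and let $y\in Y$ be a fixed point. There is a sequence $X\to Y$ of blowups of $U$-invariant points and smooth rational curves, all lying over $y$, such that $\Db(X)$ contains a phantom.
\end{thm}

\begin{rem}
A fixed point always exists, by Borel's theorem. Take $Y=\bP^3$, with $U=\bG_a^3$ acting by translations and $y$ on the plane at infinity. Then $X$ is an equivariant compactification of $\bG_a^3$ with a phantom. It also has a full exceptional collection, by the blowup formula \cite{O92}. Products with projective spaces give such compactifications of $\bG_a^n$ for every $n\geq3$.
\end{rem}

The proof needs only a certain configuration of rational curves, so it applies in other situations. The moduli space $\Mbar_{0,n}$ of stable pointed rational curves has a full exceptional collection that is invariant under the symmetric group \cite{CT}. Nevertheless, the following holds.

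\begin{thm}[Theorem~\ref{T:moduli}]
Over $\mathbb C$, the category $\Db(\Mbar_{0,n})$ contains a phantom for every $n\geq157$.
\end{thm}

Both phantoms come from a finite-dimensional algebra with three simple modules. Phantoms in categories with a full exceptional collection of length three are due to Kuznetsov, as reported in \cite{LS}, and to Liu and Shen \cite{LS}. We claim no novelty for their existence, but we need an example of a particular shape and verify one directly. Orlov \cite{O16} embeds the derived category of any directed algebra into that of some smooth projective variety, in general of large dimension. The closest precedent for our geometric construction is Kuznetsov's realization of Bondal's quiver on $\bP^3$ blown up in two rational curves \cite{Ku13}. Encoding equations by incidences of subspaces is an idea that goes back to von Staudt.

Our threefolds are far from Fano, and we do not decide whether a Fano threefold can have a phantom \cite[Problem~21]{JS}. The proof also uses a surface that is fixed pointwise by the group, so it does not answer the following.

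\begin{ques}
Can a smooth projective toric threefold have a phantom?
\end{ques}

Section~\ref{S:prelim} describes the algebra, two operations on quivers with relations, and an exceptional collection attached to a configuration of curves. These are combined in Section~\ref{S:main}.

\section{Preliminaries}\label{S:prelim}

Modules are covariant representations of quivers, and paths are composed from right to left. For a finite-dimensional algebra $\Lambda$, we write $\Db(\Lambda)$ for the bounded derived category of finite-dimensional modules.

\subsection{An algebra with a non-full exceptional triple}\label{S:algebra}

Consider the quiver with vertices $0,1,2$, five arrows $a_0,\dots,a_4\colon0\to1$ and five arrows $b_0,\dots,b_4\colon1\to2$. Let $\Lambda$ be the quotient of its path algebra by the five linearly independent relations
\begin{equation}\label{E:relations}
\begin{aligned}
\rho_0&=b_0a_0+b_3a_1+b_4a_2,\\
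\rho_1&=b_0a_3+b_3a_1+b_4a_3+b_1a_3,\\
\rho_2&=b_0a_4+b_3a_2+b_4a_4+b_2a_3,\\
\rho_3&=b_1a_0+b_1a_1+b_2a_2+b_1a_4,\\
\rho_4&=b_2a_0+b_3a_1+b_4a_2+b_2a_4.
\end{aligned}
\end{equation}
Let $T$ be the set of the $19$ triples $(i,j,l)$ such that $b_ja_i$ occurs in $\rho_l$. The projective modules $P_0,P_1,P_2$ have dimension vectors $(1,5,20)$, $(0,1,5)$, $(0,0,1)$, and $(P_2,P_1,P_0)$ is a full exceptional collection.

For modules $K$ and $K'$, the groups $\Ext^\bullet(K,K')$ are the cohomology of the standard complex
\begin{equation}\label{E:ext}
\bigoplus_{v=0}^2\Hom(K_v,K'_v)\longrightarrow
\Hom(K_0,K'_1)^5\oplus\Hom(K_1,K'_2)^5
\xrightarrow{\ d\ }\Hom(K_0,K'_2)^5,
\end{equation}
where the $l$-th component of $d(\alpha,\beta)$ is the sum of $b_j\alpha_i+\beta_ja_i$ over all $i,j$ with $(i,j,l)\in T$.

We define three modules. In the first two, the arrows not mentioned act by zero.
\begin{itemize}
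\item $L$ has dimension vector $(2,1,1)$. The arrows $a_1,a_2$ act by a basis $f_1,f_2$ of $L_0^*$, and $b_0$ acts by $1$.
\item $M$ has dimension vector $(1,1,2)$. The arrow $a_0$ acts by $1$, and $b_3,b_4$ act by a basis $e_3,e_4$ of $M_2$.
\item $N$ is the quotient of $P_0$ by the submodule generated by $a_0,a_1,a_2$.
\end{itemize}
Every monomial in \eqref{E:relations} acts by zero on $L$ and on $M$, so these are $\Lambda$-modules.

\begin{prop}\label{P:triple}
The collection $(L,M,N)$ in $\Db(\Lambda)$ is exceptional and is not full.
\end{prop}

\begin{proof}
The space $N_1$ has basis $a_3,a_4$. Modulo $a_0,a_1,a_2$, the relation $\rho_0$ vanishes, and $\rho_1,\dots,\rho_4$ express $b_1a_3$, $b_2a_3$, $b_1a_4$, $b_2a_4$ in terms of the monomials $b_ja_i$ with $j\in\{0,3,4\}$ and $i\in\{3,4\}$. These six monomials are therefore a basis of $N_2$. Counting dimensions shows that the complex
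\[
0\to P_2\xrightarrow{(b_0,b_3,b_4)}P_1^3\xrightarrow{(a_0,a_1,a_2)}P_0\to N\to0
\]
is exact. Hence $\RHom(N,K)$ is the complex
\[
K_0\xrightarrow{(a_0,a_1,a_2)}K_1^3\xrightarrow{(b_0,b_3,b_4)}K_2 .
\]
It is acyclic for $K=L$ and for $K=M$. For $K=N$, the first map is zero and the second is bijective. Thus $N$ is exceptional and $\RHom(N,L)=\RHom(N,M)=0$.

Each of the three modules is generated by its component at the vertex $0$. So a homomorphism between two of them vanishes if some $a_i$ is zero on the source and injective on the $0$-component of the target. Using $a_0$ and $a_3$, we get
\[
\Hom(L,M)=\Hom(L,N)=\Hom(M,N)=0.
\]
The same argument with the pair $(a_1,a_2)$, which is jointly injective on $L_0$, gives $\Hom(M,L)=0$. An endomorphism of $L$ or $M$ is determined by the scalar by which it acts at the vertex $1$, so $\End(L)=\End(M)=k$.

For $(K,K')=(L,L)$, $(M,M)$, $(M,L)$, the complex \eqref{E:ext} has Euler characteristic $1$, $1$, $0$ respectively. To finish the proof of exceptionality, it is thus enough to see that $d$ is surjective in these three cases.
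\begin{itemize}
\item For $(L,L)$, the components $3$ and $4$ of $d$ are $\beta_1f_1+\beta_2f_2$ and $\beta_3f_1+\beta_4f_2$. The components $0,1,2$ can then be adjusted freely by $\alpha_0,\alpha_3,\alpha_4$.
\item For $(M,M)$, the components $1$ and $2$ are $\alpha_1e_3+\alpha_3e_4$ and $\alpha_2e_3+\alpha_4e_4$. The components $0,3,4$ can then be adjusted freely by $\beta_0,\beta_1,\beta_2$.
\item For $(M,L)$, we have $d(\alpha,\beta)=(\alpha_0+\beta_0,\alpha_3,\alpha_4,\beta_1,\beta_2)$.
\end{itemize}

We have also shown that $L,M,N$ have only scalar endomorphisms and no nonzero homomorphisms to one another. By Ringel's simplification theorem \cite[1.2]{R}, the iterated extensions of such modules form a subcategory $\mathcal W$ that is closed under kernels, cokernels and extensions. The complexes with cohomology in $\mathcal W$ then form a triangulated subcategory containing $L,M,N$. It does not contain $P_2$, since every nonzero module in $\mathcal W$ is nonzero at the vertex $0$. So the collection is not full.
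\end{proof}

\subsection{Presentations}

\begin{defn}
A \emph{presentation} $\Gamma$ is a finite quiver, possibly with loops and cycles, together with a finite family of relations. A relation is a linear combination of paths with a common source and a common target, and paths of length zero are allowed. Let $\cA(\Gamma)$ be the DG category whose objects are the vertices, freely generated by the arrows, in degree $0$, and by one morphism of degree $-1$ for each relation, whose differential is that relation. Let $D(\Gamma)$ be the derived category of covariant DG modules over $\cA(\Gamma)$ with finite-dimensional total cohomology.
\end{defn}

We write $\Gamma\rightsquigarrow\Gamma'$ if there is a fully faithful exact functor $D(\Gamma')\to D(\Gamma)$.

\begin{ex}\label{Ex:lambda}
Let $\Gamma_\Lambda$ be the presentation in Section~\ref{S:algebra}. Its relations are linearly independent and go from $0$ to $2$, so $\cA(\Gamma_\Lambda)$ has cohomology only in degree zero. Thus $D(\Gamma_\Lambda)\simeq\Db(\Lambda)$.
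\end{ex}

\begin{ex}\label{Ex:cone}
The \emph{cone} $C(Q)$ over a quiver $Q$ is obtained by adding a vertex $*$, an arrow $p_v\colon v\to *$ for every vertex $v$ of $Q$, and a relation $p_wx-p_v$ for every arrow $x\colon v\to w$ of $Q$.

Let $G$ be a finite simple graph. Its \emph{simplices} are the empty set, the vertices and the edges, regarded as sets of vertices. Let $I_G$ be the incidence algebra of the poset of simplices, with one morphism $\sigma\to\tau$ whenever $\tau\subseteq\sigma$. Let $G'$ be the quiver whose vertices are the nonempty simplices, with an arrow from each edge to each of its two ends. In $\cA(C(G'))$, the complex of morphisms from an edge to $*$ is an injection $k^2\to k^3$ in degrees $-1,0$, and all other morphism complexes are $k$ or $0$. Identifying $*$ with the empty simplex, we get $D(C(G'))\simeq\Db(I_G)$.
\end{ex}

We use two standard operations. The second is a special case of universal localization.

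\begin{lem}\label{L:moves}
We have $\Gamma\rightsquigarrow\Gamma'$ if $\Gamma'$ is obtained from $\Gamma$ in one of the following ways.
\begin{enumerate}
\item \emph{Elimination.} One of the relations has the form $\pm(x-f)$, where $x$ is an arrow that does not occur in $f$. Remove $x$ and this relation, and substitute $f$ for $x$ in the other relations.
\item \emph{Splitting.} Let $x_i\colon u_i\to u$, for $1\leq i\leq n$, be arrows with $u,u_1,\dots,u_n$ distinct. Replace $u$ by the formal direct sum $\bigoplus u_i$ and $x_i$ by the $i$-th inclusion. That is, remove $u$ and the $x_i$, and replace every other arrow and every relation by its matrix entries.
\end{enumerate}
\end{lem}

For $n=1$, splitting identifies the two ends of an arrow and sets the arrow equal to the identity. We call this \emph{contraction}.

\begin{proof}
(1) Take $x'=\pm(x-f)$ as a free generator in place of $x$, and let $r_0$ be the generator with $dr_0=x'$. Any other relation has the form $\rho=\rho|_{x'=0}+\sum g\,x'h$ with $g,h$ of degree zero. Replace the corresponding generator $r$ by $r-\sum g\,r_0h$. We see that $\cA(\Gamma)$ is obtained from $\cA(\Gamma')$ by freely adjoining the contractible complex spanned by $r_0$ and $x'$. So the two DG categories are quasi-equivalent.

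(2) The category $\cA(\Gamma)$ is free as a graded category. Its standard two-term bimodule resolution shows that, for DG modules $K$ and $K'$, the complex $\RHom(K,K')$ is the homotopy fiber of the map
\[
\bigoplus_v\Hom_k(K_v,K'_v)\longrightarrow
\operatorname{Der}\bigl(\cA(\Gamma),\Hom_k(K,K')\bigr)
\]
that takes $\varphi$ to its inner derivation. A derivation is determined by its values on the generators, and these are arbitrary.

A DG module $K$ for $\Gamma'$ gives one for $\Gamma$, with $K_u=\bigoplus K_{u_i}$. This functor identifies the above complex for $\Gamma'$ with the subcomplex of the one for $\Gamma$ in which $\varphi_u=\bigoplus\varphi_{u_i}$ and the derivation vanishes on every $x_i$. The quotient complex is the homotopy fiber of the isomorphism
\[
\Hom_k(K_u,K'_u)\longrightarrow\bigoplus_i\Hom_k(K_{u_i},K'_u).
\]
It is acyclic, so the functor is fully faithful.
\end{proof}

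\subsection{Configurations of rational curves}

Let $Y$ be a smooth projective variety of dimension at least three with $H^\bullet(Y,\cO_Y)=k$, and let $G$ be a finite simple graph.

\begin{defn}
A \emph{$G$-configuration} on $Y$ consists of a subvariety $Z_v$ for each vertex $v$ and a smooth rational curve $C_e$ for each edge $e$, with the following properties.
\begin{enumerate}
\item The $Z_v$ are pairwise disjoint, and each is a point or a smooth rational curve.
\item The scheme $C_e\cap Z_v$ is one reduced point if $v\in e$, and is empty otherwise.
\item The strict transforms $\widetilde C_e$ in the blowup $Y_1$ of $Y$ along $\bigcup Z_v$ are pairwise disjoint.
\end{enumerate}
The \emph{blowup of the configuration} is the blowup $\pi\colon X\to Y_1$ along $\bigcup\widetilde C_e$.
\end{defn}

\begin{prop}\label{P:geometry}
If $X$ is the blowup of a $G$-configuration, then there is a fully faithful exact functor $\Db(I_G)\to\Db(X)$.
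\end{prop}

\begin{proof}
Let $E_v\subset Y_1$ and $F_e\subset X$ be the exceptional divisors. For a set $S$ of vertices, put $E_S=\sum_{v\in S}E_v$. For a simplex $\sigma$, put $D_\sigma=\pi^*E_\sigma+F_\sigma$, where $F_\sigma=0$ unless $\sigma$ is an edge. We claim that
\begin{equation}\label{E:cohomology}
H^\bullet\bigl(X,\cO(D_\sigma-D_\tau)\bigr)=
\begin{cases}k\text{ in degree }0&\text{if }\tau\subseteq\sigma,\\0&\text{otherwise.}\end{cases}
\end{equation}
Recall that for a smooth blowup with exceptional divisor $E$ and center of codimension at least two, the derived pushforwards of $\cO$ and $\cO(E)$ are $\cO$, and that of $\cO(-E)$ is the ideal sheaf of the center. This settles the case $\sigma=\tau$.

Let $\sigma\neq\tau$, and put $S=\tau\setminus\sigma$ and $\cN=\cO_{Y_1}(E_{\sigma\setminus\tau}-E_S)$. The inclusion $\cO(-E_S)\to\cN$ induces an isomorphism on cohomology. From the sequence
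\begin{equation}\label{E:sequence}
0\to\cO_{Y_1}(-E_S)\to\cO_{Y_1}\to\bigoplus_{v\in S}\cO_{E_v}\to0
\end{equation}
we see that $R\Gamma(\cN)$ is the homotopy fiber of the diagonal map $k\to k^S$.

If $\tau$ is not an edge, then $R\pi_*\cO(D_\sigma-D_\tau)=\cN$ and $|S|\leq1$, which gives \eqref{E:cohomology}. If $\tau$ is an edge, then $\tau\not\subseteq\sigma$, and the pushforward is the kernel of $\cN\to\cN|_{\widetilde C_\tau}$. Near $\widetilde C_\tau$ we have $\cN=\cO(-E_S)$. The sequence \eqref{E:sequence} stays exact on $\widetilde C_\tau\cong\bP^1$, which meets each $E_v$ with $v\in S$ in one reduced point. Restriction to $\widetilde C_\tau$ is an isomorphism on the cohomology of the second and third terms, and hence on that of the first. So the kernel is acyclic, and \eqref{E:cohomology} is proved.

Thus the line bundles $\cO(D_\sigma)$, suitably ordered, form a strong exceptional collection. The morphisms between them are spanned by the natural inclusions, which compose as in the poset of simplices. By \cite{B}, a strong exceptional collection generates a subcategory equivalent to the derived category of its endomorphism algebra. Here this is $\Db(I_G)$, with $\cO(D_\sigma)$ corresponding to the projective module at $\sigma$.
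\end{proof}

\section{Main results}\label{S:main}

Both theorems follow from the next statement.

\begin{thm}\label{T:graph}
There is a simple graph $G$ with $156$ vertices such that the blowup of any $G$-configuration has a phantom.
\end{thm}

\begin{proof}
We embed $\Db(\Lambda)$ in $\Db(I_G)$ by a sequence of the operations in Lemma~\ref{L:moves}.

\smallskip
\textbf{Step 1.} We first pass from $\Gamma_\Lambda$ to a presentation $\Delta$ in which every relation is the sum of all paths between two vertices. The vertex set of $\Delta$ is $V_0\sqcup V_1\sqcup V_2$, where
\[
V_0=\{s_i,\ r_l,\ m_\tau\},\qquad
V_1=\{h_0,\ h_1,\ h_2,\ u_\tau\},\qquad
V_2=\{t,\ t_j,\ n_\tau\},
\]
with $0\leq i,j,l\leq4$ and $\tau\in T$. These sets have $29$, $22$ and $25$ elements. Writing $\tau=(i_\tau,j_\tau,l_\tau)$, the arrows from $V_0$ to $V_1$ are
\begin{gather*}
s_i\to h_0,\qquad r_l\to h_0,\qquad m_\tau\to h_1,\\
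s_i\xrightarrow{a_i}h_1,\qquad
r_{l_\tau}\xrightarrow{x_\tau}u_\tau,\qquad
m_\tau\xrightarrow{y'_\tau}h_2,\qquad
m_\tau\xrightarrow{\epsilon_\tau}u_\tau,
\end{gather*}
and the arrows from $V_1$ to $V_2$ are
\begin{gather*}
h_1\to n_\tau,\qquad u_\tau\to n_\tau,\qquad h_2\to t_j,\qquad h_2\to t,\\
h_1\xrightarrow{b_j}t_j,\qquad
h_0\xrightarrow{x'_\tau}n_\tau,\qquad
u_\tau\xrightarrow{y_\tau}t.
\end{gather*}
There is at most one arrow between any two vertices. Let $R\subset V_0\times V_2$ consist of the pairs
\[
(s_{i_\tau},n_\tau),\quad(r_{l_\tau},n_\tau),\quad(m_\tau,n_\tau),\quad
(m_\tau,t_{j_\tau}),\quad(m_\tau,t),\quad(r_l,t).
\]
For each $(v,w)\in R$, the presentation $\Delta$ has one relation, the sum of all paths from $v$ to $w$.

The unlabeled arrows form three disjoint trees, which contain $h_0$, $h_1$, $h_2$ respectively and cover all vertices. Contract them to three vertices $0,1,2$. In the order listed, the relations become
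\[
x'_\tau+a_{i_\tau},\quad x'_\tau+x_\tau,\quad1+\epsilon_\tau,\quad
b_{j_\tau}+y'_\tau,\quad y'_\tau+y_\tau\epsilon_\tau,\quad
\sum_{l_\tau=l}y_\tau x_\tau .
\]
The first five families eliminate, in turn,
\[
x'_\tau=-a_{i_\tau},\quad x_\tau=a_{i_\tau},\quad\epsilon_\tau=-1,\quad
y'_\tau=-b_{j_\tau},\quad y_\tau=-b_{j_\tau}.
\]
We are left with the arrows $a_i,b_j$ and the relations $-\rho_l$. Therefore $\Delta\rightsquigarrow\Gamma_\Lambda$.

\smallskip
\textbf{Step 2.} Next we obtain $\Delta$ from a cone. For $u\in V_0\cup V_1$, let $\Out(u)$ be the set of targets of the arrows of $\Delta$ that leave $u$. For $v\in V_0$, let $W(v)$ be the set of $w\in V_2$ with $(v,w)\notin R$. All these sets are nonempty. Define a quiver $Q$ by starting from the set $V_0\sqcup V_1\sqcup V_2$, with no arrows, and adding
\begin{itemize}
\item for each $u\in V_0\cup V_1$, a vertex $\hat u$ that receives one arrow from $u$ and one from each element of $\Out(u)$;
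\item for each $v\in V_0$, a vertex $\check v$ that receives one arrow from $v$ and one from each element of $W(v)$.
\end{itemize}
The underlying graph $G$ of $Q$ is simple and has $76+51+29=156$ vertices.

In $C(Q)$, split $\hat u$ along the arrows from $\Out(u)$. The arrow $u\to\hat u$ is replaced by its entries $c_{wu}\colon u\to w$ for $w\in\Out(u)$. The relation attached to $w\to\hat u$ equates the corresponding entry of $p_{\hat u}$ with $p_w$, and we use it to eliminate that entry. Treat $\check v$ in the same way, obtaining arrows $z_{wv}\colon v\to w$ for $w\in W(v)$. The remaining relations are
\begin{align}
\sum_{w\in\Out(u)}p_wc_{wu}-p_u&\qquad(u\in V_0\cup V_1),\label{E:out}\\
\sum_{w\in W(v)}p_wz_{wv}-p_v&\qquad(v\in V_0).\label{E:free}
\end{align}
Use \eqref{E:out} to eliminate $p_u$, first for $u\in V_1$ and then for $u\in V_0$. Then split $*$ along the arrows $p_w$ with $w\in V_2$. Up to sign, the entries of \eqref{E:free} become
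\[
\sum_{u\in V_1}c_{wu}c_{uv}-z_{wv}\qquad(v\in V_0,\ w\in V_2),
\]
where a symbol that does not name an arrow stands for zero. For $(v,w)\notin R$, this relation eliminates $z_{wv}$. For $(v,w)\in R$, it is the sum of all paths from $v$ to $w$. The arrows $c_{wu}$ are exactly those of $\Delta$, so $C(Q)\rightsquigarrow\Delta$.

\smallskip
\textbf{Step 3.} Consider the cone $C(G')$ of Example~\ref{Ex:cone}. For every edge $e$ of $G$, oriented from $v$ to $w$ in $Q$, contract the arrow $e\to v$. Its relation becomes $p_v-p_e$ and eliminates $p_e$. The arrow $e\to w$ becomes an arrow $x\colon v\to w$ with the relation $p_wx-p_v$. Altogether,
\[
C(G')\rightsquigarrow C(Q)\rightsquigarrow\Delta\rightsquigarrow\Gamma_\Lambda .
\]

Now let $X$ be the blowup of a $G$-configuration. By Examples~\ref{Ex:lambda} and~\ref{Ex:cone} and Proposition~\ref{P:geometry}, we have fully faithful exact functors
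\[
\Db(\Lambda)\to\Db(I_G)\to\Db(X).
\]
The image $\mathcal C$ of the composite is generated by an exceptional triple, so it is admissible. Proposition~\ref{P:triple} gives a semiorthogonal decomposition $\mathcal C=\langle\mathcal P,L,M,N\rangle$ with $\mathcal P\neq0$, and $\mathcal P$ is admissible in $\Db(X)$. The Grothendieck group is additive in semiorthogonal decompositions, and so is Hochschild homology \cite{Ku09}. Hence
\[
K_0(\mathcal P)\oplus\mathbb Z^3\cong\mathbb Z^3,\qquad
HH_\bullet(\mathcal P)\oplus k^3\cong k^3 .
\]
Both invariants of $\mathcal P$ vanish, so $\mathcal P$ is a phantom.
\end{proof}

\begin{thm}\label{T:main}
Let a connected unipotent group $U$ act on a smooth projective threefold $Y$ with $H^i(Y,\cO_Y)=0$ for $i>0$, and let $y\in Y$ be a fixed point. There is a sequence $X\to Y$ of blowups of $U$-invariant points and smooth rational curves, all lying over $y$, such that $\Db(X)$ contains a phantom.
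\end{thm}

\begin{proof}
The action lifts to the blowup of a smooth invariant center, and the cohomology of $\cO$ does not change. We use both facts throughout.

\smallskip
\textbf{Step 1.} We produce a rational surface over $y$ that is fixed pointwise. Let $\mathfrak m$ be the maximal ideal of $\cO_{Y,y}$. Since $U$ acts unipotently on $\mathfrak m/\mathfrak m^2$, there are local parameters $z_1,z_2,z_3$ with
\[
g^*z_i-z_i\in\sum_{j>i}kz_j+\mathfrak m^2\qquad\text{for all }g\in U.
\]
Let $\nu$ be the monomial valuation that gives $z_1,z_2,z_3$ the weights $3,4,5$. As $\nu\geq6$ on $\mathfrak m^2$, we have $\nu(g^*z_i-z_i)>\nu(z_i)$. It follows that $\nu(g^*f-f)>\nu(f)$ for every nonzero $f\in\cO_{Y,y}$, and then for every nonzero rational function $f$. So $U$ preserves $\nu$ and acts trivially on its residue field.

Blow up the center of $\nu$ four times in succession. Each center is invariant, because $\nu$ is. The map $(z_1,z_2,z_3)$ is \'etale at $y$, and these blowups are pulled back from the toric blowups of $\mathbb A^3$ that insert the rays
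\[
(1,1,1),\qquad(1,2,2),\qquad(2,3,4),\qquad(3,4,5)=(1,1,1)+(2,3,4).
\]
The first three centers are points, and the last is a line in the third exceptional plane. The last exceptional divisor $F$ is thus a smooth rational surface whose function field is the residue field of $\nu$. Hence $U$ fixes $F$ pointwise.

\smallskip
\textbf{Step 2.} Blowing up the threefold at a point of $F$ replaces $F$ by its blowup at that point, and this strict transform is again fixed pointwise. So we may assume that there is a birational morphism $F\to\bP^2$.

Let $G$ be the graph of Theorem~\ref{T:graph}. Choose distinct lines $\ell_v\subset\bP^2$, indexed by the vertices of $G$, with no three concurrent and all contained in the open set over which $F\to\bP^2$ is an isomorphism. Regard them as curves on $F$, and blow up the threefold at all the points $\ell_v\cap\ell_w$. On the strict transform of $F$, let $Z_v$ be the strict transform of $\ell_v$. For an edge $e=\{v,w\}$, let $C_e$ be the exceptional curve of this surface over $\ell_v\cap\ell_w$.

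The $Z_v$ are pairwise disjoint, and so are the $C_e$. Moreover, $C_e$ meets $Z_v$ transversally in one point if $v\in e$, and misses it otherwise. We have found a $G$-configuration that lies over $y$ and is fixed pointwise by $U$. Its blowup $X$ has a phantom by Theorem~\ref{T:graph}.
\end{proof}

\begin{rem}
For $Y=\bP^3$ one can also skip Step 1 and take $F$ to be the plane at infinity. The centers then no longer lie over a single point, but they are fixed by homotheties as well as by translations. The resulting compactification of $\mathbb A^3$ has a phantom and an action of $\bG_a^3\rtimes\bG_m$.
\end{rem}

\begin{thm}\label{T:moduli}
Over $\mathbb C$, the category $\Db(\Mbar_{0,n})$ contains a phantom for every $n\geq157$.
\end{thm}

\begin{proof}
By Kapranov's construction \cite{Ka}, in the form given in \cite[Section~6.2]{H}, the space $\Mbar_{0,n}$ is obtained from $\bP^{n-3}$ by blowing up $n-1$ points in linearly general position, and then the strict transforms of the linear spaces that they span, in order of increasing dimension.

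Label $156$ of these points by the vertices of the graph $G$ of Theorem~\ref{T:graph}, and for each edge take the line through the two corresponding points. Two of these lines can meet only at a labeled point, where they have different directions, so we have a $G$-configuration. Its blowup $X$ is dominated by the stage of Kapranov's construction at which all the points and lines have been blown up. This gives a birational morphism $f\colon\Mbar_{0,n}\to X$ of smooth projective varieties. Since $Rf_*\cO=\cO$, the functor $Lf^*$ embeds $\Db(X)$, and with it the phantom, as an admissible subcategory of $\Db(\Mbar_{0,n})$.
\end{proof}

\end{document}
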